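\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb,amsmath,booktabs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{mainthm*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}

\title{Topology Does Not Recognize Rational Real Threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct two equivariantly diffeomorphic real forms of a rational complex threefold, exactly one of which is $\R$-rational. We also give a negative answer to a question of Fanelli and Mangolte, and show that $\R$-rationality is not a deformation invariant of geometrically rational varieties.
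\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth projective real variety which is geometrically rational, that is, such that $X_\C$ is rational. A basic case of Koll\'ar's recognition problem \cite{K01} asks whether topology can tell if $X$ is rational over $\R$. For surfaces it can \cite{Co12}.

\begin{mainthm*}[Comessatti]
A smooth projective geometrically rational real surface is $\R$-rational precisely when its real locus has exactly one connected component.
\end{mainthm*}

Degtyarev and Kharlamov \cite{DK02} showed that the diffeomorphism type of complex conjugation even determines such a surface up to real deformation.

In dimension three the real locus alone is not enough. Benoist and Wittenberg \cite[Theorem~1.3]{BW20} found an irrational, geometrically rational threefold whose real locus is diffeomorphic to that of $\P^1\times\P^2$. Its complex locus, however, is very different from that of $\P^1\times\P^2$. Later work produced rationality criteria for many families of Fano threefolds \cite{HT21,BW23,KP23,KP24}, and further irrational examples with connected real locus \cite{CTZ24,BP26}. These results leave room for a criterion which, like Comessatti's, takes geometric information about $X_\C$ and adds only topological information about the real structure.

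Fanelli and Mangolte \cite{FM25} obtained a sufficient criterion of this kind. Let $s_X$ be the largest number of connected components of $X'(\R)$, where $X'$ runs over the real varieties with $X'_\C$ deformation equivalent to $X_\C$. They proved that a smooth geometrically rational real \emph{Fano} threefold with a real point and with $s_X=1$ is $\R$-rational. At the end of \cite[Section~4]{FM25} they ask whether this holds for all geometrically rational varieties of dimension $n\ge3$.

Our main result shows that no criterion of this kind characterizes rational threefolds, even if one is given the complex variety itself and the full diffeomorphism type of its real structure.

\begin{mainthm*}[= Theorem~\ref{thm:pair}]
There are smooth projective real threefolds $X_+$ and $X_-$ such that:
\begin{itemize}
\item $X_{+,\C}$ and $X_{-,\C}$ are isomorphic and rational;
\item there is a diffeomorphism $X_+(\C)\to X_-(\C)$ which commutes with complex conjugation and preserves the orientation and the Chern classes;
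\item $X_+$ is $\R$-rational and $X_-$ is not.
\end{itemize}
\end{mainthm*}

The sufficient criterion of \cite{FM25} does not extend beyond Fano threefolds either.

\begin{mainthm*}[see Theorem~\ref{thm:sx}]
Infinitely many complex deformation classes contain a smooth projective geometrically rational real threefold $X$ with $X(\R)\ne\varnothing$ and $s_X=1$ which is not $\R$-rational.
\end{mainthm*}

In higher dimension, even the real deformation class does not suffice.

\begin{mainthm*}[see Theorem~\ref{thm:family}]
For each $n\ge6$ there is a connected family of smooth projective geometrically rational real $n$-folds in which the $\R$-rational members are dense and the very general member is not stably $\R$-rational.
\end{mainthm*}

Over $\C$, rationality varies in families of fourfolds by Hassett, Pirutka and Tschinkel \cite{HPT18}. In our family every member is rational over $\C$, so the variation is a purely real phenomenon.

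The idea behind the main theorem is the following. A cubic threefold with two real nodes is $\R$-rational, and one with two conjugate nodes is not \cite{BW20,CTZ24}. One passes from the first kind to the second by letting the nodes collide. We observe that the small resolutions go through this collision without any change of topology. They are not projective, and blowing up their exceptional curves reveals on which side the nodes are real. To hide this, we create by a birational modification a second pair of nodes, which is real exactly when the first pair is not. An equivariant isotopy then exchanges the two pairs of exceptional curves. Producing null-homologous curves by blowing up a nodal curve is Hironaka's idea \cite[Appendix~B]{Ha77}; Koll\'ar used non-projective threefolds in real geometry in \cite{K02}.

The threefolds of the second theorem, and their irrationality, are due to Benoist and Pirutka \cite{BP26}. They are proposed as a test case in \cite{FM25}, and our contribution is the computation of $s_X$. The third theorem combines the method of Colliot-Th\'el\`ene and Ojanguren \cite{CTO89} with the relation between sums of squares and Noether--Lefschetz loci found in \cite{CT93,Be18}.

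Section~\ref{sec:top} contains the two topological results that we need. The main theorem is proved in Section~\ref{sec:pair}, and the other two in Section~\ref{sec:def}. The table in Section~\ref{sec:table} lists the examples.

Throughout, $G=\Gal(\C/\R)$, complex conjugation is denoted by $\sigma$, and homology has integer coefficients unless others are indicated. A node is an ordinary double point.

\section{Two results on the topology of real structures}
\label{sec:top}

\subsection{A criterion for connectedness}

\begin{lemma}\label{lem:conn}
Let $X$ be a smooth projective real threefold such that $M=X(\C)$ is connected, with torsion-free cohomology concentrated in even degrees. If the involution $-\sigma^*$ permutes a basis of $H^2(M,\Z)$, then $X(\R)$ is empty or connected.
\end{lemma}

\begin{proof}
Suppose that $x$ and $x'$ lie in distinct components $F$ and $F'$ of $X(\R)$. Write $H^*(G,\Z/2)=\Z/2[\omega]$. The involution acts by $-1$ on the normal bundle of $F$. Hence the equivariant fundamental class $[F]\in H^3_G(M,\Z/2)$ restricts to $\omega^3$ at $x$ and to $0$ at $x'$. Let $\beta\in H^4_G(M,\Z)$ be its integral Bockstein. Since $\mathrm{Sq}^1\omega^3=\omega^4$, the class $\beta$ is non-zero at $x$ and zero at $x'$.

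The image of $\beta$ in $H^4(M,\Z)$ vanishes, because $H^3(M,\Z/2)=0$. In the spectral sequence $E_2^{p,q}=H^p(G,H^q(M,\Z))\Rightarrow H_G^{p+q}(M,\Z)$ we have $E_2^{1,3}=E_2^{3,1}=0$. We also have
$$E_2^{2,2}=\ker(1-\sigma^*)/\operatorname{Im}(1+\sigma^*)=0,$$
because $-\sigma^*$ permutes a basis. So $\beta$ comes from $H^4(G,\Z)$ and has the same restriction at $x$ and at $x'$, a contradiction.
\end{proof}

\subsection{Blowing up null-homologous curves}

\begin{definition}
Let $M$ be a compact complex threefold with an anti-holomorphic involution $\sigma$, and let $F$ be its fixed locus. A curve $A\subset M$ is \emph{standard} if it is a disjoint union of four smooth rational curves $A_1,\dots,A_4$ such that:
\begin{enumerate}
\item each $A_j$ is zero in $H_2(M)$;
\item $\sigma$ preserves $A_1$ and $A_2$, and exchanges $A_3$ and $A_4$;
\item $A_1\cap F$ and $A_2\cap F$ are circles which bound disjoint smoothly embedded discs in $F$.
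\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:isotopy}
Let $M$ be a closed simply connected $6$-manifold with a smooth involution $\sigma$, whose fixed locus we denote by $F$. Let $(J_s)_{s\in[0,1]}$ be a smooth path of almost complex structures for which $d\sigma$ is anti-linear, with $J_0$ and $J_1$ integrable. Assume that:
\begin{enumerate}
\item[(a)] $H_2(M)$ is torsion-free and $\sigma$ acts on it by $-1$;
\item[(b)] $F$ is connected, non-orientable, and non-zero in $H_3(M,\Z/2)$.
\end{enumerate}
For $i=0,1$, let $\widetilde M_i$ be the blow-up of $(M,J_i)$ along a standard curve $A^i$. Then there is an equivariant diffeomorphism $\widetilde M_0\to\widetilde M_1$ which preserves the orientation and $c_1$.
\end{proposition}

\begin{proof}
\emph{Step 1: the complement of $F$.}
As $F$ has codimension three, $M\setminus F$ is simply connected and there is an exact sequence
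$$H_3(M)\to H_3(M,M\setminus F)\to H_2(M\setminus F)\to H_2(M)\to0.$$
The normal bundle of $F$ is isomorphic to $TF$, which is non-orientable. By the Thom isomorphism the second group is $\Z/2$, and the first map is the intersection number with $F$ modulo $2$. By (a), every class in $H_3(M,\Z/2)$ lifts to $H_3(M)$. By (b) and Poincar\'e duality, the first map is therefore onto. Hence
\begin{equation}\label{eq:pi2}
\pi_2(M\setminus F)\simeq H_2(M\setminus F)\simeq H_2(M).
\end{equation}

\emph{Step 2: an isotopy near the real circles.}
Let $\Sigma=\Sigma_1\sqcup\dots\sqcup\Sigma_4$ be four copies of $\P^1(\C)$. Let $\tau$ be the anti-holomorphic involution which is the usual conjugation on $\Sigma_1$ and $\Sigma_2$ and exchanges $\Sigma_3$ and $\Sigma_4$. Choose equivariant holomorphic parametrizations $f_i\colon\Sigma\to A^i$. The fixed locus $K$ of $\tau$ consists of two circles. Near $K$ we use holomorphic coordinates $\theta+\sqrt{-1}\,r$ in which $\tau(\theta,r)=(\theta,-r)$.

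Any two embeddings of a disjoint union of two $2$-discs in a connected $3$-manifold are isotopic. So there is an isotopy $k_s\colon K\to F$ with $k_i=f_i|_K$ for $i=0,1$. Fix an invariant Riemannian metric. For $s=0,1$ and small $r$ we can write
\begin{equation}\label{eq:annulus}
f_s(\theta,r)=\exp_{k_s(\theta)}\bigl(rJ_sk_s'(\theta)+r^2h_s(\theta,r)\bigr),
\qquad h_s(\theta,-r)=d\sigma\,h_s(\theta,r).
\end{equation}
Join $h_0$ to $h_1$ by sections $h_s$ of $k_s^*TM$ with the same symmetry. For small $\delta>0$, formula \eqref{eq:annulus} then defines an isotopy of equivariant embeddings of $\{|r|\le\delta\}$. These embeddings meet $F$ only along $K$, and \emph{their tangent planes along $K$ are $J_s$-complex}.

\emph{Step 3: extension to $\Sigma$.}
For $j=1,2$, the complement of $\{|r|<\delta\}$ in $\Sigma_j$ consists of two discs $D_j$ and $\tau D_j$. The maps defined so far give a sphere $\partial(D_j\times[0,1])\to M\setminus F$. Let $\beta_j$ be its class in $H_2(M)$. Since $\tau$ reverses the orientation of $\Sigma$,
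$$\beta_j-\sigma_*\beta_j=\pm\bigl([A_j^1]-[A_j^0]\bigr)=0 .$$
By (a) we get $\beta_j=0$. By \eqref{eq:pi2} the sphere extends to a map $D_j\times[0,1]\to M\setminus F$. For the same reason, $f_0|_{\Sigma_3}$ and $f_1|_{\Sigma_3}$ are homotopic in $M\setminus F$. Extending by symmetry and smoothing, we obtain an equivariant homotopy $f_s\colon\Sigma\to M$ with $f_s^{-1}(F)=K$, which is given by \eqref{eq:annulus} near $K$.

Consider the induced maps $(\Sigma\setminus K)/\tau\to(M\setminus F)/\sigma$. A generic one-parameter family of maps from a surface to a $6$-manifold consists of injective immersions. Indeed, double points occur in dimension $2+2+1-6<0$, and non-immersive points in dimension $3-5<0$. We perturb the family away from $s=0,1$ and away from a neighbourhood of $K$, and lift the result to $M\setminus F$. This makes $(f_s)$ an isotopy of equivariant embeddings.

Extend its velocity field to $M$ and average over $\sigma$. This gives an equivariant isotopy of $M$. After pulling back the $J_s$ by this isotopy, we may assume that $f_0=f_1$, with image $A$, and that $TA|_K$ is $J_s$-complex for all $s$.

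\emph{Step 4: the normal bundle.}
The oriented real bundle $N=TM|_A/TA$ carries two complex structures $j_0$ and $j_1$. Both have degree $-2$ on each component of $A$, since the components are null-homologous. Over $K$ they are joined by the path $j_s$ induced by $J_s$. We claim that this path extends over $A$, in such a way that $d\sigma$ remains anti-linear.

Let $D\subset A$ be a disc, and suppose that $j_s$ is given over $\partial D$. We get a complex bundle on the sphere $\partial(D\times[0,1])$; let $d(D)$ be its Chern number. The path extends over $D$ if and only if $d(D)=0$, because the boundary map
$$\pi_2\bigl(\GL_4^+(\R)/\GL_2(\C)\bigr)\to\pi_1(\GL_2(\C))=\Z$$
is injective. If $D$ and $D'$ are complementary discs in a component of $A$, then $d(D)+d(D')=\deg j_1-\deg j_0=0$.

On $A_1$ and $A_2$, take for $D$ a half bounded by the real circle. The involution reverses both the orientation of the disc and the complex structure of $N$, so $d(\sigma D)=d(D)$. Hence $d(D)=0$. We extend the path over $D$ and transport it to $\sigma D$. On $A_3$, choose the path arbitrarily over one hemisphere; it then extends over the other, and we transport it to $A_4$. Equivariant smooth approximation proves the claim.

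\emph{Step 5: the blow-ups.}
Let $M'$ be the oriented real blow-up of $M$ along $A$. It is a manifold with involution whose boundary is the sphere bundle $\mathbb S(N)$ of rays in $N$, and it depends only on the smooth pair $(M,A)$. Each $j_s$ defines a free circle action on $\mathbb S(N)$. Using this action and invariant collars, form
$$M_s=M'\cup_{\mathbb S(N)}\bigl(\mathbb S(N)\times_{S^1}D^2\bigr),$$
with the involution $[v,z]\mapsto[d\sigma(v),\bar z]$ on the second piece. The $M_s$ are the fibres of an invariant proper submersion onto $[0,1]$, so they are equivariantly diffeomorphic.

For $i=0,1$, the manifold $M'$ is also the oriented real blow-up of $\widetilde M_i$ along its exceptional divisor $E_i$. Indeed, in local holomorphic coordinates both are $\C\times S^3\times[0,\infty)$. Moreover, $\mathbb S(N)\to E_i$ is the quotient by the circle action of $j_i$. An invariant tubular neighbourhood of $E_i$ therefore identifies $\widetilde M_i$ with $M_i$.

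The resulting diffeomorphism preserves the orientation, the classes pulled back from $M$, and the class of the exceptional divisor. Since $c_1(\widetilde M_i)=c_1(M)-[E_i]$, it preserves $c_1$.
\end{proof}

\section{Diffeomorphic real forms, rational and irrational}
\label{sec:pair}

In this section we construct explicit real threefolds $X_t$, for small real $t\ne0$, and prove the following.

\begin{theorem}\label{thm:pair}
For all sufficiently small $t>0$, the smooth projective real threefolds $X_+=X_t$ and $X_-=X_{-t}$ have the following properties.
\begin{enumerate}
\item Their complexifications are isomorphic and rational.
\item There is a diffeomorphism $X_+(\C)\to X_-(\C)$ which commutes with complex conjugation and preserves the orientation and the Chern classes.
\item $X_+$ is $\R$-rational and $X_-$ is not.
\end{enumerate}
\end{theorem}

The parameter $t$ varies in a small disc $\mathbb D\subset\C$ centred at $0$, which we shrink when needed.

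\subsection{Cubic threefolds with two colliding nodes}

Put $q=x_1^2+x_2x_3$ and $c=x_2^3-x_3^3$. Let $V_t\subset\P^4$ be the cubic
\begin{equation}\label{eq:cubic}
x_0q+x_1(x_4^2-tx_0^2)+c=0 .
\end{equation}
The singular points of $V_0$ satisfy
$$q=2x_0x_1+x_4^2=x_1x_4=x_0x_3+3x_2^2=x_0x_2-3x_3^2=0,$$
and the only solution is $P=[1:0:0:0:0]$. In particular, all $V_t$ have isolated singularities and are normal.

We use the following result from \cite[\S3.3]{BW20}. Its application to two-nodal cubics is in \cite[Section~3]{CTZ24}.

\begin{theorem}[Benoist--Wittenberg]\label{thm:BW}
If a real ternary quartic form $f$ defines a smooth plane curve, then the threefold $x^2+y^2=f(1,u,v)$ is not $\R$-rational.
\end{theorem}

\begin{lemma}\label{lem:cubic}
Let $t$ be real. Then $V_t$ is $\R$-rational if and only if $t\ge0$. If $t\neq0$, the class group of $V_{t,\C}$ is generated by the hyperplane class.
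\end{lemma}

\begin{proof}
If $t\ge0$, the projection from the real double point $[1:0:0:0:\sqrt t\,]$ is birational. For $t\ne0$, multiplying \eqref{eq:cubic} by $4tx_1$ gives
$$(2tx_0x_1-q)^2-t(2x_1x_4)^2=f,\qquad f=q^2+4tx_1c .$$
So the open subset $\{x_1\ne0\}$ of $V_t$ is isomorphic to $\{x^2-ty^2=f(1,x_2,x_3)\}$.

We check that the quartic $f=0$ is smooth. A singular point satisfies
$$x_1q=-tc,\qquad x_3q=-6tx_1x_2^2,\qquad x_2q=6tx_1x_3^2 .$$
If one coordinate vanishes, then all of them do. So we may assume that $x_1=1$ and $x_2x_3\ne0$, whence $q\ne0$. The last two equations give $6tc=-2x_2x_3q$. The first one then gives $x_2x_3=3$ and $q=4$. Multiplying the last two equations, we get $16=-108t^2$, which is impossible for real $t$. By Theorem~\ref{thm:BW}, $V_t$ is not $\R$-rational when $t<0$.

Over $\C$, the coordinate ring of $\{x_1\neq0\}$ is $\C[u,v,x_2,x_3]/(uv-f)$. The element $u$ is prime since $f$ is irreducible, and inverting $u$ gives a factorial ring. So the ring itself is factorial. Finally, the hyperplane section $\{x_1=0\}$ is the integral surface $x_0x_2x_3+c=0$.
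\end{proof}

\subsection{A second pair of nodes}

The real point $o=[0:0:1:1:0]$ is a smooth point of every $V_t$. In the chart $x_2=1$, the functions $x_1$, $x_3-1$ and $x_4$ are local coordinates on $V_t$ at $o$. Blow up $o$, and let $\Pi\simeq\P^2$ be the exceptional plane, with coordinates $[y:z:w]=[x_1:x_3-1:x_4]$. Let $\Gamma_t\subset\Pi$ be the quartic curve $g=0$, where
\begin{equation}\label{eq:gamma}
g=y^4+(yz-m)(yz-2m),\qquad m=w^2+tz^2 .
\end{equation}
In the chart $z=1$ we have
\begin{equation}\label{eq:square}
g=2\bigl(m-\tfrac34y\bigr)^2-\tfrac18y^2(1-8y^2).
\end{equation}
Let $Z_t$ be the projective threefold obtained by further blowing up $\Gamma_t$, and let $E\to\Gamma_t$ be the exceptional divisor of this second blow-up. The curves $\Gamma_t$ are local complete intersections. Hence $E$ is a $\P^1$-bundle, and the $Z_t$ form a flat projective family over $\mathbb D$ with a real structure.

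\begin{lemma}\label{lem:local}
The threefold $Z_0$ has exactly two singular points: the point $P$ and a real point $Q$ above $o$. Near each of them, the family $(Z_t)$ is given in real analytic coordinates by an equation
$$\xi\eta=a(y,w,t)\,b(y,w,t),$$
where $\partial a/\partial y$ and $\partial b/\partial y$ do not vanish. The ideal $(a,b)$ equals $(y,w^2-t)$ at $P$ and $(y,w^2+t)$ at $Q$.
\end{lemma}

\begin{proof}
Near $P$, put $x_0=1$, $y=x_1$ and $w=x_4$. By the Morse lemma, $x_2x_3+c=\xi\eta$ after a real analytic change of the coordinates $x_2,x_3$. Then \eqref{eq:cubic} reads $\xi\eta=-y(y+w^2-t)$.

For $t=0$ we have $\partial g/\partial z=y(2yz-3w^2)$ and $\partial g/\partial w=2w(4w^2-3yz)$. If both vanish and $y\ne0$, then $w=z=0$ and $g\neq0$. If $y=g=0$, then $w=0$. So $[0:1:0]$ is the only singular point of $\Gamma_0$.

The functions $\xi=x_3-1$, $y=x_1/\xi$ and $w=x_4/\xi$ are coordinates near the affine part $\{z\neq0\}$ of $\Pi$, and there $\Gamma_t=\{\xi=g=0\}$. One chart of the blow-up of $\Gamma_t$ is smooth. The other is
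\begin{equation}\label{eq:chart}
\xi\eta=-g .
\end{equation}
For $t=0$ its only singular point is the origin $Q$. By \eqref{eq:square}, near $Q$ we have
$$g=2(m-\alpha_+)(m-\alpha_-),\qquad \alpha_\pm=\tfrac14y\bigl(3\pm\sqrt{1-8y^2}\bigr).$$
The two factors have non-zero derivative in $y$, and they generate the ideal $(y,m)$.
\end{proof}

It follows that for $t\neq0$ the threefold $Z_t$ has exactly four singular points, all of them nodes. They are the points $P_\pm$ near $P$ with $w=\pm\sqrt t$, and the points $Q_\pm$ near $Q$ with $w=\pm\sqrt{-t}$. If $t>0$, then $P_\pm$ are real and $Q_\pm$ are conjugate. If $t<0$, it is the other way round. The quartic $\Gamma_t$ has two nodes and no other singular point, so it is irreducible of geometric genus one.

\begin{definition}
For $t\ne0$, let $X_t$ be the blow-up of $Z_t$ at its four nodes.
\end{definition}

For real $t$, this is a smooth projective real threefold birational to $V_t$. It is geometrically rational, by projection from a node of $V_t$.

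\subsection{Small resolutions through the collision}

\begin{proposition}\label{prop:small}
There is a proper holomorphic submersion $\mathcal Y\to\mathbb D$ with a compatible real structure, whose fibres $Y_t$ are small resolutions of the $Z_t$. For $t\ne0$, the manifold $X_t(\C)$ is the blow-up of $Y_t$ along the union $A^t$ of its four exceptional curves.
\end{proposition}

\begin{proof}
In each of the two local models of Lemma~\ref{lem:local}, blow up the real ideal $(\xi,a)$. The two charts are
$$\{\xi=\lambda a,\ b=\lambda\eta\}\qquad\text{and}\qquad\{a=\mu\xi,\ \eta=\mu b\}.$$
In each chart one can solve for $y$, so both are smooth over $\mathbb D$. The modification is an isomorphism outside $\{\xi=\eta=a=b=0\}$, and its fibres over this locus are projective lines. It therefore glues with the rest of the family. The last assertion is the usual relation between the blow-up of a threefold node and its small resolutions.
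\end{proof}

\begin{lemma}\label{lem:hyp}
For real $t\ne0$, the manifold $Y_t$ is simply connected and satisfies conditions \textup{(a)} and \textup{(b)} of Proposition~\ref{prop:isotopy}. The four components of $A^t$ are null-homologous.
\end{lemma}

\begin{proof}
Since $X_{t,\C}$ is rational, it is simply connected, its group $H_2$ is torsion-free, and its group $H^2$ is generated by divisors. By the blow-up formula, $Y_t$ is simply connected and $H_2(Y_t)$ is torsion-free.

By Lemma~\ref{lem:cubic} and the irreducibility of $\Gamma_t$, the class group of $Z_{t,\C}$ is generated by three real Cartier divisors: the pull-back of a hyperplane, the pull-back of $\Pi$, and $E$. Their pull-backs and the four exceptional quadrics generate $H^2(X_t(\C),\Z)$. Hence their pull-backs to $Y_t$ generate $H^2(Y_t,\Z)$. Complex conjugation acts by $-1$ on these three classes, and they have degree zero on the components of $A^t$. This proves (a) and the last assertion.

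By Proposition~\ref{prop:small}, all the real fibres are equivariantly diffeomorphic. So we may check (b) for $t>0$. Let $F$ be the real locus of $Y_t$. It is the image of $X_t(\R)$, which is connected because $X_t$ is $\R$-rational.

Next we describe $\Gamma_t(\R)$. It has no point with $z=0$. By \eqref{eq:square}, the real solutions of $g=0$ in the $(y,m)$-plane are
$$y=\frac{\sin\theta}{\sqrt8},\qquad m=\frac{(3+\cos\theta)\sin\theta}{4\sqrt8},\qquad\theta\in\R/2\pi\Z .$$
The function $m(\theta)$ has exactly two zeros, both simple. For small $t$, the set $\{m(\theta)\ge t\}$ is thus an arc, and $\Gamma_t(\R)$ is the single circle $w=\pm\sqrt{m(\theta)-t}$ above it.

A fibre of $E$ over a real point of $\Gamma_t$ is a real rational curve on which $c_1(Y_t)$ has degree $1$. So $w_1(F)$ is non-zero on its real locus, and $F$ is non-orientable.

It remains to show that $[F]\ne0$. Recall Arnold's lemma (see \cite{Ar71,DK00}): if a smooth involution $\sigma$ of a closed $2k$-manifold has a fixed locus $\Phi$ of pure dimension $k$, then
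$$\zeta\cdot\sigma_*\zeta=\zeta\cdot[\Phi]\qquad\text{for all }\zeta\in H_k(-,\Z/2).$$
The normalization of $\Gamma_t$ has genus one and a single real circle. This circle does not separate it, since otherwise the genus would be even. Hence there is a loop $\gamma$ in the smooth locus of $\Gamma_t(\C)$ with $\gamma\cdot\sigma\gamma$ odd. Let $\zeta$ be the class of its preimage in $E$. The normal bundle of $E$ has degree $-1$ on the fibres, so $\zeta\cdot\sigma_*\zeta=\gamma\cdot\sigma\gamma$ modulo $2$. Applying Arnold's lemma to $Y_t$, we get $\zeta\cdot[F]\neq0$.
\end{proof}

\begin{lemma}\label{lem:discs}
For real $t\ne0$, the curve $A^t\subset Y_t$ is standard.
\end{lemma}

\begin{proof}
Only the discs remain to be found. Let $R$ be a local hyperplane section of $Z_t$ through a node, and suppose that $R$ itself has a node there. The strict transform of $R$ in $X_t$ is the blow-up $\widetilde R$ of this point. It meets the exceptional quadric transversally along a smooth conic, which is a section of both rulings. Hence $\widetilde R$ embeds in $Y_t$, and the conic maps onto the exceptional curve. It is thus enough to find discs in $\widetilde R(\R)$ bounded by the real points of the conic.

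Assume that $t>0$. In the chart $x_0=1$, the section $x_4=\pm\sqrt t$ through $P_\pm$ is the surface $R=\{q+c=0\}$. At the point $v=(u,r+1,r-1)$ we have $q(v)=u^2+r^2-1$ and $c(v)=6r^2+2$. The map
$$(u,r)\longmapsto\Bigl(-\frac{q(v)}{c(v)}\,v,\ [v]\Bigr)\in\R^3\times\P^2(\R)$$
embeds the disc $u^2+r^2\le1$ in $\widetilde R(\R)$, with the required boundary. The two discs obtained in this way avoid $o$, and they are disjoint because $x_4$ takes different values on them.

Assume that $t<0$. In the chart \eqref{eq:chart}, take $R=\{\eta=\kappa^2\xi\}$, where $\kappa$ is a large real number. Where $w\ne0$ we may use $(\xi,y,m)$ as local coordinates. By \eqref{eq:square}, the equation of $R$ is
$$\kappa^2\xi^2+2\bigl(m-\tfrac34y\bigr)^2=\tfrac18y^2(1-8y^2).$$
So $R$ has nodes at $Q_\pm$. In the chart $\kappa\xi=yu$, $m=y(\frac34+v)$ of the blow-up, the equation becomes
$$u^2+2v^2+y^2=\tfrac18 .$$
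The half $y\ge0$ of this ellipsoid is a disc whose boundary is the real exceptional conic. On this disc $|v|\le\frac14$, so $m\ge0$ and $m-t>0$. The two choices $w=\pm\sqrt{m-t}$ therefore give two disjoint embedded discs. For large $\kappa$ the coordinate $\xi$ is small on them, so they lie in the domain of \eqref{eq:chart}.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:pair}}

(1) The linear map
$$\phi\colon[x_0:x_1:x_2:x_3:x_4]\longmapsto[x_0:-x_1:x_2:x_3:\sqrt{-1}\,x_4]$$
sends $V_t$ to $V_{-t}$ and fixes $o$. It acts on $\Pi$ by $[y:z:w]\mapsto[-y:z:\sqrt{-1}\,w]$. When $t$ is replaced by $-t$ at the same time, both $yz$ and $m$ change sign in \eqref{eq:gamma}. Hence $\phi(\Gamma_t)=\Gamma_{-t}$, and $\phi$ lifts to an isomorphism $X_{t,\C}\simeq X_{-t,\C}$.

(2) Trivialize $\mathcal Y$ equivariantly over the segment $[-t,t]$. We obtain a manifold with involution $(M,\sigma)$ and a path of complex structures on it, going from $Y_t$ to $Y_{-t}$. By Lemmas~\ref{lem:hyp} and~\ref{lem:discs}, Proposition~\ref{prop:isotopy} applies to the curves $A^t$ and $A^{-t}$. By Proposition~\ref{prop:small}, the two blow-ups are $X_t(\C)$ and $X_{-t}(\C)$. The diffeomorphism preserves the orientation and $c_1$. It preserves $c_3$, which is the Euler class. It also preserves $c_2$, since $p_1=c_1^2-2c_2$ and $H^4$ is torsion-free.

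(3) This follows from Lemma~\ref{lem:cubic}. \qed

\section{The invariant \texorpdfstring{$s_X$}{sX} and rationality in families}
\label{sec:def}

\subsection{Irrational threefolds with \texorpdfstring{$s_X=1$}{sX=1}}

Let $d\ge12$ be even, and let $C\subset\P^2$ be the image of a general real morphism $\P^1\to\P^2$ of degree $d$. It is a rational curve with $N=(d-1)(d-2)/2$ nodes. Let $f$ be a real equation of $C$. The following result is proved in \cite{BP26} (Theorem~4.5 of the arXiv version).

\begin{theorem}[Benoist--Pirutka]\label{thm:BP}
The real threefold $x^2+y^2=f(1,u,v)$ is not $\R$-rational.
\end{theorem}

Let $S$ be the blow-up of $\P^2$ at the nodes of $C$. The group $\Pic(S_\C)$ has the usual basis $H,e_1,\dots,e_N$. Put $L=\frac d2H-\sum e_i$. Then $f$ defines a section of $L^{\otimes2}$, whose zero locus is a smooth rational curve $\Delta$. Let $X$ be the closure of $\{x^2+y^2=f\}\subset L\oplus L$ in the projective completion of this bundle. It is a smooth projective real conic bundle over $S$.

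\begin{theorem}\label{thm:sx}
The threefold $X$ is geometrically rational, has real points, and is not $\R$-rational. Let $X'$ be a smooth projective real threefold with a diffeomorphism $X'(\C)\to X(\C)$ which preserves the orientation and $c_1$. Then $X'(\R)$ is empty or connected. In particular, $s_X=1$.
\end{theorem}

The function $x+\sqrt{-1}\,y$ exhibits $X_\C$ as the blow-up of the projective completion of $L$ along the copy of $\Delta$ in the zero section. So $X_\C$ is rational, and its cohomology is torsion-free and concentrated in even degrees. Let $S_1$ and $S_2$ be the strict transforms of the zero section and of the section at infinity. They are disjoint, and both have normal bundle $-L$. We have
$$H^2(X(\C),\Z)=\Pic(S_\C)\oplus\Z S_1\oplus\Z S_2,\qquad K_X=K_S-S_1-S_2 .$$
For $A,B,B'\in\Pic(S_\C)$, writing a dot for the intersection form of $S$, we have
\begin{equation}\label{eq:cup}
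ABB'=0,\qquad ABS_i=A\cdot B,\qquad AS_i^2=-A\cdot L,\qquad S_1S_2=0 .
\end{equation}

\begin{lemma}\label{lem:aut}
Every automorphism $\theta$ of $H^2(X(\C),\Z)$ which preserves the cubic form and $K_X$ permutes the basis $H,e_1,\dots,e_N,S_1,S_2$.
\end{lemma}

\begin{proof}
The automorphism $\theta$ preserves the cone $\mathcal C=\{D\in H^2(X(\C),\C)\mid D^2=0\}$. If $D=A+aS_1+bS_2$ lies in $\mathcal C$, then \eqref{eq:cup} gives
$$2(a+b)A=(a^2+b^2)L .$$
If $(a,b)\ne(0,0)$, this forces $a+b\ne0$, so $D$ lies in the span of $L,S_1,S_2$. If $a=b=0$, then $D\in\mathcal C$ if and only if $A\cdot A=0$. The quadric cone $\{A\cdot A=0\}$ has dimension $N>3$. It is therefore the only component of $\mathcal C$ of dimension greater than three. It spans $\Pic(S_\C)\otimes\C$, so $\theta$ preserves $\Pic(S_\C)$.

Since $K_XAB=-2A\cdot B$, the restriction of $\theta$ to $\Pic(S_\C)$ is an isometry. Since $DBB'=(a+b)B\cdot B'$, the linear form $a+b$ is preserved. Thus, modulo $\Pic(S_\C)$, the automorphism $\theta$ fixes $S_1+S_2$ and sends $S_1-S_2$ to $\pm(S_1-S_2)$. The exchange of $S_1$ and $S_2$ preserves the cubic form and $K_X$. After composing with it if necessary, we may assume that $\theta S_i=S_i+B_i$ with $B_i\in\Pic(S_\C)$.

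The third relation in \eqref{eq:cup} now gives $2B_i=L-\theta L$ for $i=1,2$, and the fourth gives $B_1+B_2=0$. Hence $\theta$ fixes $S_1$, $S_2$ and $L$, and therefore also $K_S$. As $K_S+L=(\frac d2-3)H$, it fixes $H$ and $\sum e_i$. An isometry of $H^\perp$ is a signed permutation of the $e_i$, and all the signs are positive if it fixes their sum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sx}]
The threefold $X$ has real points above $\Delta(\R)$, and it is irrational by Theorem~\ref{thm:BP}. Let $\sigma$ be the complex conjugation of $X'$. It reverses the orientation and changes the sign of $c_1$. So $-\sigma^*$ preserves the cubic form and the canonical class, and it permutes a basis by Lemma~\ref{lem:aut}. By Lemma~\ref{lem:conn}, $X'(\R)$ is empty or connected. By Ehresmann's theorem, this applies whenever $X'_\C$ is deformation equivalent to $X_\C$.
\end{proof}

\subsection{Variation of rationality in a real family}

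Let $\mathcal P$ be the real variety of pairs $g=(g_1,g_2)$ of quartic forms in four variables whose zero loci $T_1,T_2\subset\P^3$ are smooth and transverse. Let $\mathcal U\subset\mathcal P(\R)$ be the open subset where both forms are positive definite.

The set $\mathcal U$ is connected. Indeed, the positive definite pairs form an open convex set. For such a pair, smoothness or transversality can fail only at a non-real point. Real quartics realize all complex $1$-jets at a non-real point, so failure at a given point has real codimension $8$. As the point moves in real dimension $6$, we have removed a semi-algebraic subset of codimension at least two.

Let $B$ be the blow-up of $\P^3$ along $T_1\cap T_2$, with exceptional divisor $E$, and put $L=4H-E$. The product $g_1g_2$ defines a section of $L^{\otimes2}$. Its zero locus is the disjoint union of the strict transforms $\widetilde T_1$ and $\widetilde T_2$, which is smooth. Let $W_g$ be the closure of
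$$y_1^2+y_2^2+y_3^2+y_4^2=g_1g_2$$
in the projective completion of $L^{\oplus4}$. The sixfolds $W_g$ form a smooth projective family over $\mathcal P$. They are geometrically rational, since the quadric bundle $W_g\to B$ has a section over $\C$. For $g\in\mathcal U$, the real locus is $\P^3(\R)\times S^3$.

\begin{theorem}\label{thm:family}
The set of $g\in\mathcal U$ for which $W_g$ is $\R$-rational is dense in $\mathcal U$. For $g\in\mathcal U$ outside a countable union of proper algebraic subsets, $W_g$ is not stably $\R$-rational. The same holds for $W_g\times\P^{n-6}$, for every $n\ge6$.
\end{theorem}

Call a smooth real quartic surface $T$ without real points \emph{special} if the symbol $(-1,-1)$ vanishes in $H^2(\R(T),\Z/2)$. Equivalently, $-1$ is a sum of two squares in $\R(T)$. We use the following known facts, in which $k$ is a field of characteristic zero.

\begin{enumerate}
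\item[(F1)] Special surfaces are dense among the smooth real quartic surfaces without real points \cite[Theorem~0.2]{Be18}.
\item[(F2)] A very general such surface is not special (see \cite{CT93} and \cite[\S0.3]{Be18}). Indeed, $\Pic(T_\C)=\Z H$ by the Noether--Lefschetz theorem, so $\Br(\R)\to\Br(T)\subset\Br(\R(T))$ is injective.
\item[(F3)] For $h\in k^*$, the symbol $(-1,-1,h)\in H^3(k,\Z/2)$ vanishes if and only if $h$ is a sum of four squares in $k$ \cite[Theorem~12.2]{MS82}.
\item[(F4)] If $\mathcal Q$ is the quadric $y_1^2+\dots+y_4^2=hy_0^2$ over $k$, then the kernel of $H^3(k,\Z/2)\to H^3(k(\mathcal Q),\Z/2)$ is generated by $(-1,-1,h)$ \cite[Satz~5.6]{Ara75}.
\item[(F5)] Let $W$ be smooth, projective and stably $\R$-rational. Then a class in $H^3(\R(W),\Z/2)$ whose residues along all prime divisors of $W$ vanish comes from $H^3(\R,\Z/2)$ (see \cite{CTO89} and \cite[\S4.1]{CT95}).
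\end{enumerate}

By (F1) and (F2), Theorem~\ref{thm:family} is a consequence of the next result.

\begin{proposition}
Let $g\in\mathcal U$. If $T_1$ and $T_2$ are both special, then $W_g$ is $\R$-rational. If neither is special, then $W_g$ is not stably $\R$-rational.
\end{proposition}

\begin{proof}
Put $k=\R(\P^3)$, $h_i=g_i/x_0^4$ and $\alpha_i=(-1,-1,h_i)\in H^3(k,\Z/2)$. The residue of $\alpha_i$ along $T_i$ is $(-1,-1)$, and its other residues on $\P^3$ vanish.

Suppose that both surfaces are special. By (F5) the classes $\alpha_i$ are constant. They vanish at the real points where $h_i>0$, so they are zero. By (F3), $h_1$ and $h_2$ are sums of four squares in $k$, and hence so is $h_1h_2$. The generic fibre of $W_g\to B$ is then a smooth quadric with a $k$-point, and $W_g$ is $\R$-rational.

Suppose that neither surface is special, so that $\alpha_1\neq0$ and $\alpha_2\ne0$. By (F4), the kernel of $H^3(k,\Z/2)\to H^3(\R(W_g),\Z/2)$ is generated by $\alpha_1+\alpha_2$. So $\alpha_1$ and $\alpha_2$ have the same image $\alpha$, and $\alpha\ne0$.

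The field $\R(E)$ contains the function field of the curve $T_1\cap T_2$, which has no real points. By Witt's theorem \cite{Wi34}, $-1$ is a sum of two squares in that field. Hence $\alpha_i$ has no residue along $E$, and its only non-zero residue on $B$ is along $\widetilde T_i$.

Let $D$ be a prime divisor of $W_g$. Since $W_g\to B$ is flat, the image of $D$ is either $B$ or a prime divisor of $B$. At least one of $\alpha_1$ and $\alpha_2$ is unramified at the generic point of this image. So the residue of $\alpha$ along $D$ vanishes.

Finally, $\alpha$ vanishes at a general real point of $W_g$, because $h_1$ is positive there. As $\alpha\ne0$, it is not constant. By (F5), $W_g$ is not stably $\R$-rational.
\end{proof}

\subsection{Final remarks}

\begin{remark}\label{rem:moishezon}
By Lemma~\ref{lem:cubic} and Proposition~\ref{prop:small}, the $Y_t$ form a smooth proper real family of geometrically rational Moishezon threefolds which are $\R$-rational exactly for $t\ge0$. So deformation invariance already fails in dimension three if projectivity is dropped. On the other hand, the diffeomorphism of Theorem~\ref{thm:pair} is built from an isotopy, and we do not claim that $X_+$ and $X_-$ are equivalent under real deformations.
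\end{remark}

Theorem~\ref{thm:sx} answers the question of \cite{FM25} for $n=3$. It gives no counterexample for $n\ge4$, since we have not shown that these threefolds are stably irrational. The following question is not settled here either.

\begin{question}
Is $\R$-rationality constant in connected real families of smooth projective geometrically rational threefolds?
\end{question}

\section{Recap Table}
\label{sec:table}

All the varieties in the table are geometrically rational and have non-empty connected real locus. The third column records the information which fails to decide $\R$-rationality. The last column records how irrationality is detected.

\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{@{}l|c|p{4.5cm}|p{3cm}@{}}
\toprule
Example & $\dim$ & Insufficient information & Obstruction\\
\midrule
$X_\pm$, Theorem~\ref{thm:pair} & $3$ & the complex variety and the diffeomorphism type of $\sigma$ & intermediate Jacobian\\
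$X$, Theorem~\ref{thm:sx} & $3$ & $X(\R)\neq\varnothing$ and $s_X=1$ & birational rigidity\\
$Y_t$, Remark~\ref{rem:moishezon} & $3$ & real deformation class (Moishezon) & intermediate Jacobian\\
$W_g$, Theorem~\ref{thm:family} & $6$ & real deformation class (projective) & unramified $H^3$\\
\bottomrule
\end{tabular}
\end{center}

\end{document}
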